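\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sX}{\mathsf{X}}
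\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\bs}{\backslash}

\title{Distinguished Regular Supercuspidal Representations\\ and Euler Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hakim's multiplicity formula for distinguished regular supercuspidal representations. Lusztig's theory of symmetric spaces over finite fields is replaced by the computation of one Euler characteristic, carried out with two torus actions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Hakim's paper \cite{H3} on Kaletha's regular supercuspidal representations \cite{Kal}. That result (Theorem \ref{main} below) is the identity
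$$\langle \Theta,\pi(\mu)\rangle_G^1=\sum_{\zeta\in T\bs\Theta_{\bT}}{\rm m}_T^G(\zeta)\ \langle\zeta,\mu\rangle_T^\varepsilon,$$
in which:
\begin{itemize}
\item $\bG$ is a connected reductive group over a finite extension $F$ of $\mathbb{Q}_p$. The prime $p$ is odd, good for $\bG$, and prime to $|\pi_1(\bG_{\rm der})|$. We write $G=\bG(F)$, and similarly for other $F$-groups.
\item $\pi(\mu)$ is the representation of $G$ attached to a tame elliptic regular pair $(\bT,\mu)$.
\item $\Theta$ is an orbit of $F$-automorphisms of $\bG$ of order two under the action $g\cdot\theta={\rm Int}(g)\,\theta\,{\rm Int}(g)^{-1}$ of $G$, and $\Theta_\bT$ consists of the members of $\Theta$ that preserve $\bT$.
\item For a subgroup $L$ of $G$, we write $L^\theta$ for its $\theta$-fixed elements and $L_\theta$ for the stabilizer of $\theta$ in $L$. We put ${\rm m}_L^G(L\cdot\theta)=[G_\theta:L_\theta G^\theta]$.
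\item $\langle\Theta,\pi(\mu)\rangle_G^1=\dim\Hom_{G^\theta}(\pi(\mu),1)$, with $\theta\in\Theta$.
\item $\langle T\cdot\theta,\mu\rangle_T^\varepsilon$ is $1$ if $\mu|T^\theta$ equals the quadratic character $\varepsilon_\theta=\varepsilon_\theta^-\varepsilon_\theta^+$ of \S\ref{sec:eps}, and is $0$ otherwise.
\end{itemize}
Here $\varepsilon^-_\theta$ is Lusztig's character, which is the one used in the proof in \cite{H3}. The determinant by which it is introduced there is a different character in general, and the formula is false with that determinant (Remark \ref{det}).

Both Hakim's proof and Zhang's earlier proof of the criterion for nonvanishing \cite{Zh} start from the reduction theorem of Hakim and Murnaghan \cite{HM}. We start there too (Theorem \ref{HMthm}), and it is the only result on distinguished representations that we quote. It applies to all tame supercuspidal representations, makes no reference to a torus, and leaves open the multiplicities for the inducing representation of a vertex stabilizer.

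To compute those multiplicities, \cite{H3} invokes Lusztig's identity for the sum of a Green function over a symmetric subgroup \cite[Theorem 3.4]{Lus}, together with further results from \S2 and \S10 of the same paper. We assume nothing from \cite{Lus}. Our main observation is that the identity has a brief direct proof (\S\ref{sec:lusztig}). Its left side is essentially the Euler characteristic of a quotient of a Deligne--Lusztig variety. One torus action reduces this number to the case where the involution negates every root. A second shows that the number then changes sign when a Borel subgroup crosses a wall. After enough walls have been crossed, the variety is a finite set.

The rest of the argument also becomes shorter. The weights ${\rm m}_L^G$ disappear when one counts points of $G/G^\theta$ in place of involutions. The signs are found by counting Frobenius orbits of roots. A single lemma on square roots describes Borel orbits over the residue field and lifts stable tori to $F$.

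Several ingredients are borrowed. Stratifying by Borel orbits and localizing at a torus action go back to \cite[Theorem 6.8]{DL} and \cite{Lus}. Liu and Nie \cite{LN} have recently extended Lusztig's method to finite rings. In that method one first finds the multiplicities, character by character, on a cover with connected fixed group, and then sums them to obtain the Green function identity. We go to the identity directly, so no cover is needed and no group action on cohomology has to be followed. Our wall-crossing step is an elementary counterpart of the relation for a real root in the Hecke module of Lusztig and Vogan \cite{LV}; see \cite{Dag} for a recent use of that relation. Another approach to periods of Deligne--Lusztig characters is due to Shi \cite{Shi}. The averaging in \S\ref{sec:calc} and the use of coroots in Lemma \ref{noroot} follow \cite{Lus,HL,H3}, and liftings of stable tori were used in \cite{HL,Zh}.

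\section{Involutions over finite fields}

\subsection{Glauberman's lemma}

Let $P$ be a pro-$p$ group or a unipotent group over $\overline{\mathbb{F}}_p$. Since $p$ is odd, each $w\in P$ has a unique square root $w^{1/2}$, and it lies in the closed subgroup generated by $w$. Suppose that $\theta$ is an automorphism, with $\theta^2=1$, of a group containing $P$, and that $\theta(P)=P$. An element $w=g^{-1}\theta(g)$ is inverted by $\theta$. Hence
\begin{equation}\label{sqrt}
w=g^{-1}\theta(g)\in P\quad\Longrightarrow\quad gw^{1/2}\text{ is a $\theta$-fixed element of }gP.
\end{equation}
The following is a version of a lemma of Glauberman \cite{Gl}.

\begin{lemma}\label{glaub}
Let $P\rtimes\{1,\theta\}$ act on a set $\Omega$, with $P$ acting transitively and with closed stabilizers. Then $\Omega^\theta$ is nonempty and is a single $P^\theta$-orbit.
\end{lemma}

\begin{proof}
Take $\omega\in\Omega$ and $\gamma\in P\theta$ fixing it. Then $\gamma(\gamma^2)^{-1/2}$ also fixes $\omega$ and has order two. So it equals $w\theta=w^{1/2}\theta w^{-1/2}$ for some $w\in P$ inverted by $\theta$, and $\theta$ fixes $w^{-1/2}\omega$. Next, if $\omega$ and $g\omega$ both lie in $\Omega^\theta$, then $w=g^{-1}\theta(g)$ fixes $\omega$. Thus $g\omega=gw^{1/2}\omega$, and \eqref{sqrt} applies.
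\end{proof}

\subsection{Signs}

For the rest of Section 2, $\sG$ is a connected reductive $\Fq$-group with Frobenius map $\Fr$, where $q$ is a power of $p$. We fix a maximal $\Fq$-torus $\sT$ with root system $\Phi$, a Borel subgroup $\sB=\sT\sU$, and an $\Fq$-automorphism $\theta$ of $\sG$ with $\theta^2=1$. For an $\Fr$-stable subset $\Psi$ of $\Phi$, put
$$\sigma(\Psi)=(-1)^{\text{number of $\Fr$-orbits in }\Psi}.$$
If $\theta(\sT)=\sT$, put $\Phi_\theta=\{a\in\Phi:\theta a=-a\}$. These are the roots that are trivial on $(\sT^\theta)^\circ$.

\begin{lemma}\label{signs}
{\rm (a)} If $\ell$ walls separate $\sB$ from $\Fr(\sB)$, then $(-1)^\ell=\sigma(\Phi)$.

{\rm (b)} If $\theta(\sT)=\sT$ and $\theta$ fixes no root, then $\sigma(\Phi\smallsetminus\Phi_\theta)=1$.
\end{lemma}

\begin{proof}
(a) The number $\ell$ counts the positive roots that $\Fr$ makes negative. View each $\Fr$-orbit as a cycle. A pair of distinct opposite orbits contributes the number of sign changes around one of them, which is even. An orbit containing both $a$ and $-a$ contributes the number of sign changes on the way from $a$ to $-a$, which is odd.

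(b) The four-group $\{\pm1,\pm\theta\}$ acts freely on $\Phi\smallsetminus\Phi_\theta$ and commutes with $\Fr$. The stabilizer of an $\Fr$-orbit acts on that cycle by rotations, so it is cyclic. The $\Fr$-orbits therefore fall into classes of size two or four.
\end{proof}

\subsection{Borel orbits and Euler characteristics}

Let $\sK=(\sG^\theta)^\circ$ and $\sX=\sG/\sK$. For $y=g\sK$ put $\theta_y=g\cdot\theta$, so that the stabilizer of $y$ is $(\sG^{\theta_y})^\circ$. Let $\sX_\sT=\{y\in\sX:\theta_y(\sT)=\sT\}$. The next lemma is due to Springer \cite[\S4]{Spr}.

\begin{lemma}\label{springer}
For each $y\in\sX$, the group $\sU^{\theta_y}$ is connected, and the orbit $\sU y$ meets $\sX_\sT$ in exactly one point.
\end{lemma}

\begin{proof}
The group $\sB\cap\theta_y(\sB)$ is connected, solvable and of maximal rank, with unipotent radical $\sV=\sU\cap\theta_y(\sU)$. Formula \eqref{sqrt} defines a morphism from $\sV$ onto $\sV^{\theta_y}=\sU^{\theta_y}$. So this group is connected, and hence fixes $y$. Apply Lemma \ref{glaub} to the action of $\sV$ on the maximal tori of $\sB\cap\theta_y(\sB)$. It shows that the $\theta_y$-stable maximal tori of $\sB$ form one $\sU^{\theta_y}$-orbit. Now $v\mapsto v^{-1}\sT v$ is a bijection from $\sU$ to the set of maximal tori of $\sB$, and $vy\in\sX_\sT$ exactly when $v^{-1}\sT v$ is $\theta_y$-stable.
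\end{proof}

The first assertion holds for any Borel subgroup, so all unipotent elements of $\sG^\theta$ lie in $\sK$. Also, $\sB$ has finitely many orbits on $\sX$ \cite[\S4]{Spr}. By the lemma they are the sets $\sU O$, where $O$ runs over the $\sT$-orbits in $\sX_\sT$.

For a quasi-projective variety $V$, let $e(V)$ be its $\ell$-adic Euler characteristic with compact supports. We use the following standard rules (\cite[\S3]{DL}, \cite[Chapter 10]{DM}).
\begin{itemize}
\item[(E1)] $e$ is additive over finite partitions into locally closed subsets.
\item[(E2)] $e(V)=e(V')$ if there is a surjective morphism $V\to V'$ whose reduced fibers are affine spaces of a fixed dimension, possibly zero.
\item[(E3)] If a finite group $\Gamma$ acts on $V$, then $e(\Gamma\bs V)$ is the average of the Lefschetz numbers of its elements. It equals $e(V)/|\Gamma|$ if the action is free and $p\nmid|\Gamma|$.
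\item[(E4)] If a torus $\sS$ acts on $V$, then $e(V)=e(V^\sS)$.
\end{itemize}

\subsection{Lusztig's identity}\label{sec:lusztig}

Let $Q_\sT^\sG$ be the Green function of $\sT$ in $\sG$.

\begin{proposition}\label{green}
$$|\sT(\Fq)|\sum_{\substack{u\in\sG(\Fq)^\theta\\ u\text{ unipotent}}}Q_\sT^\sG(u)=\sum_{\substack{g\in\sG(\Fq)\\ (g\cdot\theta)(\sT)=\sT}}\sigma(\Phi_{g\cdot\theta}).$$
\end{proposition}

\begin{proof}
\emph{Step 1: stratification.} Put $\sU'=\Fr(\sU)$ and $\sY=\{g\in\sG:g^{-1}\Fr(g)\in\sU'\}$. The Lefschetz number of $k\in\sG(\Fq)$ on $\sY$ is $\sum_\lambda R_\sT^\lambda(k)$. By \cite[Theorem 4.2]{DL}, it is $|\sT(\Fq)|\,Q_\sT^\sG(k)$ for unipotent $k$, and zero for other $k$. So by (E3) the left side of the identity is $|\sK(\Fq)|\,e(\sK(\Fq)\bs\sY)$. By Lang's theorem for $\sK$, the map $g\mapsto(g^{-1}\sK,\,g^{-1}\Fr(g))$ induces a bijection from $\sK(\Fq)\bs\sY$ to
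$$\Sigma=\{(y,u)\in\sX\times\sU':y=u\,\Fr(y)\},$$
and $\sX(\Fq)=\sG(\Fq)/\sK(\Fq)$. We must therefore show that $e(\Sigma)=\sum\sigma(\Phi_{\theta_y})$, summed over the $\Fr$-fixed points $y$ of $\sX_\sT$.

Fix a $\sT$-orbit $O$ in $\sX_\sT$. The variety
$$\{(y,v,u)\in O\times\sU\times\sU':vy=u\,\Fr(vy)\}$$
maps by $(vy,u)$ onto the part of $\Sigma$ lying over $\sU O$. It also maps by $(y,\,v^{-1}u\,\Fr(v))$ onto
$$\Sigma_O=\{(y,z)\in O\times\sU\sU':y=z\,\Fr(y)\}.$$
The fibers are isomorphic to $\sU^{\theta_y}$ and to $\sU\cap\sU'$, respectively, and these are affine spaces. By (E1) and (E2), it suffices to prove that
\begin{equation}\label{stratum}
e(\Sigma_O)=\sum_{y\in O,\ \Fr(y)=y}\sigma(\Phi_{\theta_y}).
\end{equation}

\emph{Step 2: the first torus action.} All $\theta_y$ with $y\in O$ have the same restriction to $\sT$. Let $\sS=(\sT^{\theta_y})^\circ$, the connected stabilizer of $y$ in $\sT$. Let $\sN$ be the identity component of $\{\nu\in\sT:\nu^{-1}\Fr(\nu)\in\Fr(\sS)\}$. It has the same dimension as $\sS$, because the Lang map of $\sT$ is an isogeny. Since $\Fr(\sS)$ fixes $\Fr(y)$, the torus $\sN$ acts on $\Sigma_O$ by
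$$\nu\cdot(y,z)=(\nu y,\ \nu z\nu^{-1}).$$
If this action has a fixed point, then $\sN\subset\sS$. Hence $\sN=\sS$, and the definition of $\sN$ then gives $\sS=\Fr(\sS)$. So if $\Fr(\sS)\ne\sS$, the left side of \eqref{stratum} vanishes by (E4). The right side vanishes too, since $O$ then has no $\Fr$-fixed point.

Assume from now on that $\Fr(\sS)=\sS$, so that $\sN=\sS$. The centralizer $\sM$ of $\sS$ is an $\Fr$-stable connected reductive group, and its roots are those negated by $\theta_y$. Let $\sB_0=\Fr(\sB\cap\sM)=\sT\sU_0$. For any Borel subgroup $\sB_1=\sT\sU_1$ of $\sM$, put
$$\Sigma(\sB_1)=\{(y,z)\in O\times\sU_1\sU_0:y=z\,\Fr(y)\}.$$
Writing $\sU\sU'$ as a product of root groups, we see that the fixed set of $\sS$ in $\Sigma_O$ is $\Sigma(\sB\cap\sM)$. Thus $e(\Sigma_O)=e(\Sigma(\sB\cap\sM))$.

The set $\Sigma(\sB_0)$ is finite. Indeed, if $(y,z)$ lies in it, then $y$ and $\Fr(y)$ are points of $\sX_\sT$ in the same $\sU'$-orbit. So $y=\Fr(y)$ by Lemma \ref{springer}, and then $z\in\sU_0\cap\theta_y(\sU_0)=\{1\}$. Hence $e(\Sigma(\sB_0))$ is the number of $\Fr$-fixed points in $O$. By Lemma \ref{signs}(a), applied to $\sM$, equation \eqref{stratum} will follow once we show that
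\begin{equation}\label{wall}
e(\Sigma(\sB_1))=-e(\Sigma(\sB_2))\quad\text{when a single wall separates $\sB_1$ from $\sB_2$.}
\end{equation}

\emph{Step 3: the second torus action.} Fix $y_0\in O$, and let bars denote images in $\bar\sM=\sM/\sS$. The central torus $\sS$ fixes $y_0$ and $\Fr(y_0)$, so we may define
$$\sZ=\{g\in\bar\sM:g\,\Fr(y_0)=y_0\}.$$
The variety $\{(t,z)\in\bar\sT\times\sU_1\sU_0:ty_0=z\,\Fr(ty_0)\}$ maps onto $\Sigma(\sB_1)$ by $(ty_0,z)$. By Lang's theorem for $\bar\sT$, it also maps onto $\sZ\cap\bar\sB_1\bar\sB_0$ by $t^{-1}z\,\Fr(t)$. The fibers of the first map are the free orbits of the finite stabilizer of $y_0$ in $\bar\sT$. Those of the second are the free orbits of $\bar\sT(\Fq)$, where $\tau$ sends $(t,z)$ to $(\tau t,\tau z\tau^{-1})$. Both groups have order prime to $p$. By (E2) and (E3),
$$e(\Sigma(\sB_1))=c\cdot e(\sZ\cap\bar\sB_1\bar\sB_0),$$
with $c$ independent of $\sB_1$.

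Let $a$ be a root of the wall between $\sB_1$ and $\sB_2$. Let $\sL$ be the group of type $A_1$ generated by the root groups of $\pm a$. The automorphism $\theta_{y_0}$ preserves $\sL$ and inverts $\check a$. It therefore acts on $\sL$ as conjugation by an element $n\in\sL$ representing the reflection in $a$. As $p\ne2$, this element is semisimple, so it lies in a one-dimensional torus $\sR\subset\sL$. This torus is fixed pointwise by $\theta_{y_0}$. Being connected, it fixes $y_0$, and so $\sR\sZ=\sZ$.

Let $\sP$ be the parabolic subgroup of $\sM$ generated by $\sB_1$ and $\sB_2$. Then $\sR$ acts on $\sZ\cap\bar\sP\bar\sB_0$ by left multiplication. There is no fixed point, because $n\notin\sS$. The Bruhat decomposition gives
$$\sP\sB_0=\sB_1\sB_0\sqcup\sB_1n\sB_0=\sB_1\sB_0\sqcup n\sB_2\sB_0.$$
Since $n\sZ=\sZ$, rules (E4) and (E1) yield
$$0=e(\sZ\cap\bar\sP\bar\sB_0)=e(\sZ\cap\bar\sB_1\bar\sB_0)+e(\sZ\cap\bar\sB_2\bar\sB_0).$$
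This proves \eqref{wall}.
\end{proof}

\section{The multiplicity formula}

\subsection{Background}\label{sec:back}

We recall what is needed from the construction of $\pi(\mu)$ in \cite[\S\S3.4--3.7]{Kal} and \cite{H2}. Let $\ff$ be the residue field of $F$, let $q=|\ff|$, and let $E$ be the splitting field of $\bT$. For $r>0$, consider the set of roots $\alpha$ of $(\bG,\bT)$ such that $\mu$ is trivial on $N_{E/F}(\check\alpha(E_r^\times))$. These sets are the root systems of a tower $\bH=\bG^0\subsetneq\cdots\subsetneq\bG^d=\bG$, with breaks $r_0<\cdots<r_{d-1}$. Regularity means that $\bT$ is maximally unramified in $\bH$, and that an element of $H$ normalizing $\bT$ and fixing $\mu|T_0$ belongs to $T$.

The torus $\bT$ determines a vertex $x$ of the reduced building of $H$, with stabilizer $H_x$. Let $\sH$ be the connected reductive $\ff$-group with $\sH(\ff)=H_{x,0}/H_{x,0+}$. We use the following facts.
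\begin{itemize}
\item[(B1)] We have $T\cap H_{x,0}=T_0$ and $T\cap H_{x,0+}=T_{0+}$. The torus $\bT$ reduces to an elliptic maximal torus $\sT$ of $\sH$ with $\sT(\ff)=T_0/T_{0+}$. Any maximally unramified elliptic maximal torus of $\bH$ with the same vertex and the same reduction is $H_{x,0+}$-conjugate to $\bT$ \cite[Lemmas 3.4.3--3.4.6]{Kal}.
\item[(B2)] A Howe factorization gives $\mu=\mu_-\cdot(\mu_+|T)$. Here $\mu_+$ is a character of $H$ that is trivial on the image $H^\flat$ of $\bH_{\rm sc}(F)$. The character $\mu_-$ is trivial on $T_{0+}$, and is in general position on $\sT(\ff)$ \cite[\S3.6 and Fact 3.4.18]{Kal}.
\end{itemize}
From now on $\Phi$ is the root system of $(\sH,\sT)$.

Put $J=TH_{x,0}$, and let bars denote images in $\bar J=J/H_{x,0+}$. Thus $\bar J=\bar T\,\sH(\ff)$ and $\bar T\cap\sH(\ff)=\sT(\ff)$. An element $t\in\bar T$ acts on $\sH$ fixing $\sT$ pointwise, and we write $a(t)$ for its eigenvalue on the root space of $a\in\Phi$. In particular $\bar J$ maps to $\sH_{\rm ad}(\ff)$. Unipotent elements of $\sH_{\rm ad}(\ff)$ have unique unipotent lifts to $\sH(\ff)$. So each $k\in\bar J$ has a unique decomposition $k=su$ in which $s$ has semisimple image and $u\in\sC_s(\ff)$ is unipotent. Here $\sC_s$ is the connected centralizer of $s$ in $\sH$.

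The Deligne--Lusztig representation of $\sH(\ff)$ attached to $\mu_-$ is extended in \cite[\S3.4.4]{Kal} to a representation $\rho_-$ of $\bar J$. The center $Z$ of $G$ acts by $\mu_-$, and the character is
\begin{equation}\label{char}
{\rm tr}\,\rho_-(su)=\sigma(\Phi)\sum_{\substack{h\in\sH(\ff)\\ t=hsh^{-1}\in\bar T}}\frac{\mu_-(t)}{|\sC_t(\ff)|}\ Q_\sT^{\sC_t}(huh^{-1}).
\end{equation}
See \cite[\S3.4.4]{Kal} or \cite[Proposition 3.2.1]{H2}; we have rewritten the sign by Lemma \ref{signs}(a). The representation $\pi(\mu)$ is built from $\rho={\rm ind}_J^{H_x}(\rho_T^\mu)$, where $\rho_T^\mu=\rho_-\otimes(\mu_+|J)$.

As in \cite{H1}, an involution $\theta$ is called \emph{stabilizing} if it preserves each $\bG^i$ and fixes $x$. It then acts on $\sH$, and on the $\ff$-rational representation
$$\mathfrak{W}=\bigoplus_{i=0}^{d-1}\mathfrak{g}^{i+1}_{x,s_i}\big/\big(\mathfrak{g}^{i}_{x,s_i}+\mathfrak{g}^{i+1}_{x,s_i+}\big),\qquad s_i=r_i/2,$$
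of $\sH$. Define a quadratic character of $H_x^\theta$ by
$$\varepsilon_\theta^+(h)=\det\nolimits_\ff\big(\Ad(h)\,|\,\mathfrak{W}^\theta\big)^{(q-1)/2}.$$
We state the reduction theorem \cite[Theorem 5.26]{HM} with the weights of \cite[\S3.1]{HL}, in the form given in \cite[Theorem 2.0.1 and \S3.2]{H1}.

\begin{theorem}[Hakim--Murnaghan]\label{HMthm}
$$\langle\Theta,\pi(\mu)\rangle_G^1=\sum_{H_x\cdot\theta}{\rm m}_{H_x}^G(H_x\cdot\theta)\ \dim\Hom_{H_x^\theta}(\rho,\varepsilon_\theta^+),$$
where the sum is over the $H_x$-orbits of stabilizing involutions in $\Theta$.
\end{theorem}

\subsection{The characters $\varepsilon^-$ and $\varepsilon$}\label{sec:eps}

Let $\theta$ be stabilizing with $\theta(\sT)=\sT$. Suppose the action of $t\in\bar T$ on $\sH$ commutes with $\theta$. For $a\in\Phi_\theta$ we then have $a(t)=a(t)^{-1}$. So $a(t)=\pm1$, and this sign is constant on Frobenius orbits. Put
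$$\varepsilon_\theta^-(t)=\prod_{a\in\langle\Fr\rangle\bs\Phi_\theta}a(t).$$
This is multiplicative in $t$, and clearly
\begin{equation}\label{epsminus}
\sigma(\{a\in\Phi_\theta:a(t)=1\})=\sigma(\Phi_\theta)\,\varepsilon_\theta^-(t).
\end{equation}
Thus $\varepsilon^-_\theta$ is Lusztig's character \cite[\S2]{Lus}, written as in \cite[\S2]{H1}. If moreover $\theta(\bT)=\bT$, we put $\varepsilon_\theta=\varepsilon_\theta^-\varepsilon_\theta^+$ on $T^\theta$.

\begin{definition}
An involution $\theta$ is \emph{relevant} if it is stabilizing, preserves $\bT$, and satisfies $\mu|T^\theta=\varepsilon_\theta$.
\end{definition}

Requiring $\theta$ to be stabilizing discards no term of the formula. Indeed, suppose that $\theta(\bT)=\bT$ and that $\mu|T^\theta$ is any quadratic character. Then $\mu$ is trivial on the pro-$p$ group $T_{0+}^\theta$, so $\mu\circ\theta=\mu^{-1}$ on $T_{0+}$. Hence $\theta$ preserves the tower, and it fixes $x$ because it preserves $\bT$. So $\langle\zeta,\mu\rangle_T^\varepsilon$ is $1$ exactly when $\zeta$ consists of relevant involutions.

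\begin{remark}\label{det}
In \cite[\S3.2]{H3}, $\varepsilon_\theta^-(t)$ is introduced as the determinant over $\ff$ of $\Ad(t)$ on ${\rm Lie}(\sH)^\theta$, and it is later identified with Lusztig's character. The determinant cannot serve in general, as it is incompatible with restriction of scalars. Let $F'/F$ be unramified quadratic, $G={\rm PGL}_2(F')$, $T$ an unramified elliptic torus, and $\mu$ regular of depth zero. Let $\Theta$ contain conjugation by an element of $N_G(T)\smallsetminus T$. Only involutions of this form can contribute, and for them $T^\theta=\{1,t_0\}$ with $t_0$ of order two. The determinant at $t_0$ is $-1$ if $G$ is viewed as a group over $F'$, and $+1$ if it is viewed as a group over $F$. This would give two contradictory criteria for the distinction of one representation. Lusztig's character takes the value $-1$ in both cases.
\end{remark}

\begin{lemma}\label{muplus}
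Let $\theta$ be stabilizing. Let $P=H_{x,0+}$, or let $P=T_{0+}$ and assume $\theta(\bT)=\bT$. If $\mu_+$ is trivial on $P^\theta$, then $\mu_+(k)=1$ for every $k\in H_{x,0}^\theta$ whose image in $\sH(\ff)$ is a product of unipotent elements. In particular, $\mu_+$ is trivial on $H_{x,0+}^\theta$.
\end{lemma}

\begin{proof}
Unipotent elements of $\sH(\ff)$ lift to products of elements of root groups, and these lie in $H^\flat$. Also $H_{x,0+}\subset H^\flat T_{0+}$, as one sees on successive Moy--Prasad quotients. So $k\in H^\flat h$ for some $h\in P$. Since $H^\flat$ is normal and $\theta$-stable, it contains $w=h^{-1}\theta(h)$. Hence $\mu_+(w^{1/2})=1$, and $\mu_+(k)=\mu_+(hw^{1/2})=1$ by \eqref{sqrt}.
\end{proof}

Since $\mu_+=\mu$ on $T_{0+}$, the lemma applies to every relevant involution.

\begin{lemma}\label{noroot}
A relevant involution $\theta$ fixes no root in $\Phi$. Consequently $\sigma(\Phi\smallsetminus\Phi_\theta)=1$.
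\end{lemma}

\begin{proof}
Suppose $\theta a=a$. The images of the Frobenius conjugates of $\check a$ generate an $\ff$-torus $\sS\subset\sT^\theta$. It lies in the derived group of $\sH$, so it is anisotropic, as $\sT$ is elliptic. Let $\ff'$ be a finite extension of $\ff$ splitting $\sT$, and let $c\in\ff'^\times$. By \eqref{sqrt}, the element $N_{\ff'/\ff}(\check a(c))$ of $\sS(\ff)$ lifts to some $t\in T_0^\theta$.

The roots in $\Phi_\theta$ are trivial on $\sS$, so $\varepsilon^-_\theta(t)=1$. The determinant of $\sS$ on $\mathfrak{W}^\theta$ is an $\ff$-rational character of an anisotropic torus, so $\varepsilon_\theta^+(t)=1$. Hence $\mu(t)=1$. The image of $t$ in $\sH(\ff)$ comes from $\sH_{\rm sc}(\ff)$, which is generated by unipotent elements \cite[Theorem 12.4]{St}. So $\mu_+(t)=1$ by Lemma \ref{muplus}.

It follows that $\mu_-$ is trivial on $N_{\ff'/\ff}(\check a(\ff'^\times))$. This is impossible, because characters in general position are nonsingular \cite[Corollary 5.18]{DL}. The second assertion now follows from Lemma \ref{signs}(b).
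\end{proof}

\subsection{Orbits on the symmetric space}

Fix $\theta_0\in\Theta$ and put $X=G/G^{\theta_0}$. A point $y=gG^{\theta_0}$ has stabilizer $G^{\theta_y}$, where $\theta_y=g\cdot\theta_0$. We call $y$ stabilizing or relevant when $\theta_y$ is. The points above a given $\theta\in\Theta$ form a torsor under $G_\theta/G^\theta$. So for any subgroup $L$ of $G$,
\begin{equation}\label{weights}
{\rm m}_L^G(L\cdot\theta)=\text{the number of $L$-orbits in $X$ lying above }L\cdot\theta.
\end{equation}

\begin{lemma}\label{lift}
Let $y$ be stabilizing, and suppose $\theta_y(\sT)=\sT$. Then the points $y'\in TH_{x,0+}y$ with $\theta_{y'}(\bT)=\bT$ form exactly one $T$-orbit.
\end{lemma}

\begin{proof}
By (B1), $\theta_y$ preserves the set $\Omega$ of $H_{x,0+}$-conjugates of $\bT$. An element of $H_{x,0+}$ normalizing $\bT$ fixes $\mu_-|T_0$ and $\mu_+$, so it lies in $T$ by regularity. Thus $\Omega\cong H_{x,0+}/T_{0+}$. For $h\in H_{x,0+}$, the involution $\theta_{hy}$ preserves $\bT$ exactly when $\theta_y$ fixes $h^{-1}\bT h\in\Omega$. By Lemma \ref{glaub}, these $h$ form exactly one double coset $T_{0+}hH_{x,0+}^{\theta_y}$.
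\end{proof}

\subsection{Calculating $\dim\Hom_{J^\theta}(\rho_T^\mu,\varepsilon_\theta^+)$}\label{sec:calc}

\begin{proposition}\label{count}
Let $y\in X$ be stabilizing and let $\theta=\theta_y$. Then $\dim\Hom_{J^\theta}(\rho_T^\mu,\varepsilon_\theta^+)$ is the number of $T$-orbits of relevant points in $Jy$.
\end{proposition}

\begin{proof}
On $H_{x,0+}^\theta$, the representation $\rho_T^\mu$ is a multiple of $\mu_+$, and $\varepsilon_\theta^+$ is trivial. If $\mu_+$ is nontrivial on this group, the dimension is zero. In that case $\mu_+$ is also nontrivial on $H_{x,0+}^{h\cdot\theta}$ for all $h\in J$, so $Jy$ has no relevant point, by Lemma \ref{muplus}.

We may thus assume that $\chi=\varepsilon_\theta^+\mu_+^{-1}$ factors through the image $A$ of $J^\theta$ in $\bar J$. The required dimension is $m=\dim\Hom_A(\rho_-,\chi)$. By \eqref{sqrt} we have $A\cap\sH(\ff)=\sH(\ff)^\theta$. By Lemma \ref{muplus}, and since $\varepsilon_\theta^+$ is quadratic, $\chi$ is trivial on the unipotent elements of this group. If $k=su$ lies in $A$, uniqueness of the decomposition shows that $\theta$ fixes $u$. Hence $u$ and $s$ lie in $A$, and $\chi(k)=\chi(s)$.

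For $h\in\bar J$, let $A_h$, $\chi_h$ and $\theta_h$ be the conjugates by $h$ of $A$, of $\chi$, and of the automorphism $\theta$ of $\sH$. Call $h$ \emph{good} if
$$\theta_h(\sT)=\sT\qquad\text{and}\qquad\mu_-=\chi_h\,\varepsilon_{\theta_h}^-\ \text{ on }\bar T\cap A_h.$$
This depends only on $\bar ThA$. We claim that
\begin{equation}\label{signed}
m=\sum_{\substack{h\in\bar T\bs\bar J/A\\ h\text{ good}}}\sigma(\Phi\smallsetminus\Phi_{\theta_h}).
\end{equation}

The central subgroup $D=A\cap\bar Z$ has finite index in $A$, and both sides of \eqref{signed} vanish unless $\mu_-=\chi$ on $D$. Assuming this equality, average \eqref{char} against $\chi^{-1}$ over $A/D$:
$$m=\frac{\sigma(\Phi)}{[A:D]}\sum_{h\in\sH(\ff)}\ \sum_{t\in(\bar T\cap A_h)/D}\frac{(\mu_-\chi_h^{-1})(t)}{|\sC_t(\ff)|}\sum_{\substack{u\in\sC_t(\ff)^{\theta_h}\\ u\text{ unipotent}}}Q_\sT^{\sC_t}(u).$$
The roots of $\sC_t$ are those with $a(t)=1$. By Proposition \ref{green} for $(\sC_t,\theta_h)$, together with \eqref{epsminus}, the innermost sum equals
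$$\frac{1}{|\sT(\ff)|}\sum_{\substack{g\in\sC_t(\ff)\\ \theta_{gh}(\sT)=\sT}}\sigma(\Phi_{\theta_{gh}})\,\varepsilon^-_{\theta_{gh}}(t).$$
Since $g$ commutes with $t$, replacing $h$ by $gh$ changes neither the condition $t\in A_h$ nor the value $\chi_h(t)$. So we may take $gh$ as the summation variable, which cancels $|\sC_t(\ff)|$. The sum over $t$ is then the sum of the character $\mu_-\chi_h^{-1}\varepsilon_{\theta_h}^-$ over a finite group. Using $\sT(\ff)\bs\sH(\ff)=\bar T\bs\bar J$, we obtain
$$m=\sum_{\substack{h\in\bar T\bs\bar J\\ h\text{ good}}}\frac{[\bar T\cap A_h:D]}{[A:D]}\ \sigma(\Phi\smallsetminus\Phi_{\theta_h}).$$
The fraction is the reciprocal of the size of the $A$-orbit of $\bar Th$. This proves \eqref{signed}.

Finally, $\bar T\bs\bar J/A=TH_{x,0+}\bs Jy$. By Lemma \ref{lift}, the double cosets with $\theta_h(\sT)=\sT$ correspond bijectively to the $T$-orbits of points $y'\in Jy$ with $\theta_{y'}(\bT)=\bT$. Write $y'=jy$ for such a point, and let $h=\bar j$. By (B1) and \eqref{sqrt} with $P=T_{0+}$, the group $\bar T\cap A_h$ is the image of $T^{\theta_{y'}}$. On $T^{\theta_{y'}}$ we have $\chi_h=\varepsilon_{\theta_{y'}}^+\mu_+^{-1}$. So $h$ is good exactly when $y'$ is relevant. In that case its term in \eqref{signed} is $1$, by Lemma \ref{noroot}.
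\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
For every tame elliptic regular pair $(\bT,\mu)$ in $\bG$ and every $G$-orbit $\Theta$ of involutions,
$$\langle\Theta,\pi(\mu)\rangle_G^1=\sum_{\zeta\in T\bs\Theta_\bT}{\rm m}_T^G(\zeta)\ \langle\zeta,\mu\rangle_T^\varepsilon.$$
\end{theorem}

\begin{proof}
Let $X_{\rm st}$ be the set of stabilizing points of $X$. Theorem \ref{HMthm} and \eqref{weights} give the first equality below. Mackey's formula for $\rho={\rm ind}_J^{H_x}(\rho_T^\mu)$, where $J$ has finite index in $H_x$, gives the second:
$$\langle\Theta,\pi(\mu)\rangle_G^1=\sum_{y\in H_x\bs X_{\rm st}}\dim\Hom_{H_x^{\theta_y}}(\rho,\varepsilon_{\theta_y}^+)=\sum_{y\in J\bs X_{\rm st}}\dim\Hom_{J^{\theta_y}}(\rho_T^\mu,\varepsilon_{\theta_y}^+).$$
By Proposition \ref{count}, the last sum is the number of $T$-orbits of relevant points in $X$. By \eqref{weights} with $L=T$, this number is the right side of the theorem.
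\end{proof}

\end{document}
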